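# ∞-Properads via finite families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Barkan and Steinebrunner that their ∞-properads are equivalent to complete Segal presheaves on graphs. This includes a new proof that cospans of finite sets form the terminal ∞-properad. The idea is to replace a free $\mathbb E_\infty$-monoid by the ∞-category of finite families of its generators, so that addition becomes the coproduct. Both results then follow from one Kan extension lemma, applied once with values in finite sets and once with values in the opposite of the ∞-category of spaces.

## 1 Introduction

#### Historical context

Vallette's properads [Val07] encode operations with several inputs and several outputs, composed along connected directed acyclic graphs. Hackney–Robertson–Yau [HRY15] made this notion homotopy coherent using Segal presheaves on a category $\mathbf G$ of such graphs. Chu–Hackney [CH22] showed that $\mathbf G$ can be replaced by a category $\mathbf L_c$ of connected level graphs.

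Barkan–Steinebrunner [BS22] proposed a definition that does not mention graphs. They proved it equivalent to the Segal model, settling a conjecture of Steinebrunner [Ste22]. The purpose of this paper is to simplify their proof.

#### ∞-Properads

We write $\mathcal S$, $\mathrm{Cat}_\infty$ and $\mathrm{SM}$ for the ∞-categories of spaces, ∞-categories and symmetric monoidal ∞-categories. A *monoid* always means a commutative monoid in $\mathcal S$, and these form the ∞-category $\mathrm{CMon}$. The nerve identifies $\mathrm{SM}$ with the simplicial monoids that are complete Segal spaces [Rez01, JT07]. The next two definitions are those of [BS22].

**Definition A.** A map of monoids $M\to N$ is *equifibered* if the square

$$\begin{array}{ccc} M\times M&\xrightarrow{\ +\ }&M\\ \downarrow&&\downarrow\\ N\times N&\xrightarrow{\ +\ }&N\end{array}$$

is cartesian. The same square defines equifibered symmetric monoidal functors.

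**Definition B.** A *pre-properad* is a Segal object $P\colon\Delta^{\mathrm{op}}\to\mathrm{CMon}$ such that $P_1$ is free and $d_1\colon P_2\to P_1$ is equifibered. With the levelwise equifibered maps, these form an ∞-category $\mathrm{pPrpd}$. An *∞-properad* is a symmetric monoidal ∞-category whose nerve is a pre-properad. With the equifibered symmetric monoidal functors, these form a subcategory $\mathrm{Prpd}_\infty\subset\mathrm{SM}$.

The nerve preserves and detects pullbacks, so it identifies $\mathrm{Prpd}_\infty$ with the full subcategory of complete pre-properads.

#### Comparison to Segal presheaves

A presheaf of spaces on $\mathbf G$ is *Segal* if its value on each graph is the limit of its values on the edges and corollas of that graph. It is *complete* if, in addition, its restriction to linear graphs is a complete Segal space. We write $\mathrm{CSeg}(\mathbf G)\subset\mathrm{Seg}(\mathbf G)$ for the resulting ∞-categories.

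**Theorem C** (Barkan–Steinebrunner; Theorem 4.6). *There is an equivalence $\mathrm{Seg}(\mathbf G)\simeq\mathrm{pPrpd}$. Followed by completion, it gives a functor $\mathrm{Env}\colon\mathrm{Seg}(\mathbf G)\to\mathrm{SM}$ that restricts to an equivalence*
$$\mathrm{CSeg}(\mathbf G)\simeq\mathrm{Prpd}_\infty .$$

#### The terminal ∞-properad

The main step towards Theorem C concerns the symmetric monoidal $(2,1)$-category $\mathrm{Csp}$ of finite sets and cospans.

**Theorem D** (Barkan–Steinebrunner; Theorem 3.3). *The nerve of $\mathrm{Csp}$ is terminal in $\mathrm{pPrpd}$. In particular, $\mathrm{Csp}$ is the terminal ∞-properad.*

In [BS22, §3.3] this is proved by an obstruction theory over the skeleta of $\Delta$, involving latching objects, matching objects and horns. Theorem C then needs a second argument [BS22, §4]. There the unstraightening of $\mathrm{Csp}$ over $\Delta^{\mathrm{op}}\times\mathrm{Fin}_*$ is computed using cocartesian ∞-operads and then localized, and Segal conditions are transported between the resulting algebraic patterns.

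#### Finite families

We replace both arguments by the following observation. The free monoid on a space $X$ is the maximal subgroupoid of the ∞-category $\mathrm{Fam}(X)$ of finite families in $X$. Moreover, *every* map of free monoids extends uniquely to a functor preserving finite coproducts.

A pre-properad therefore gives a cartesian fibration over $\Delta$, and compatibility with addition becomes a property of functors out of it. Such functors are freely determined by their values on connected objects (Lemma 2.6). With target $\mathrm{Fin}$ this gives Theorem D, because the singleton is terminal in $\mathrm{Fin}$. With target $\mathcal S^{\mathrm{op}}$ it gives Theorem C, because the connected objects for $\mathrm{Csp}$ form exactly the category $\mathbf L_c$.

We use no result of [BS22]. Apart from standard higher category theory, the only input is Chu–Hackney's comparison of $\mathbf L_c$ with $\mathbf G$ (Theorem 4.5). It enters only in the last step, and [BS22] cites it for the same purpose.

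#### Relation to earlier work

The strategy of working over the terminal object comes from Haugseng–Kock's treatment of ∞-operads [HK24] and from [BS22]. For ordinary properads the comparison is due to Beardsley–Hackney [BH22], and Kaufmann–Monaco [KM22] construct a functor to cospans in a related 1-categorical setting. Presheaves on forests and on trees are compared for general algebraic patterns in [BLR26].

Lemmas 2.1 and 2.2 appear in [BS22], the second by way of [GKT18, Lemma 4.3], and we include proofs. Lemma 2.3 is close to the remark in [BS22, §2.1] that describes maps of free monoids as spans. Lemma 3.2 is an elementary instance of the description of a fibration as a lax colimit [GHN17].

## 2 Free monoids and finite families

In this section we translate simplicial free monoids into fibrations over $\Delta$ and prove the extension lemma.

### 2.1 Equifibered maps

The free monoid on a space $X$ is $\mathbb F(X)=\coprod_k X^k_{h\Sigma_k}$ [HA, Example 3.1.3.14]. Its points are finite families $(x_s)_{s\in S}$. The subspace $X\subset\mathbb F(X)$ consists of the components that are indecomposable in $\pi_0$, so it depends only on the monoid. We call its points *connected*.

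Denoting fibers by subscripts, a map $X\to Y$ satisfies
$$\mathbb F(X)_{(y_s)_{s\in S}}\simeq\prod_{s\in S}X_{y_s}.\tag{1}$$

A map of monoids $M\to N$ is equifibered if and only if all the maps $+\colon M_a\times M_b\to M_{a+b}$ are equivalences. By the usual properties of cartesian squares, equifibered maps are closed under composition, base change and retracts. They also satisfy *cancellation*: if $g$ and $gf$ are equifibered, so is $f$.

**Lemma 2.1.** *A map $M\to\mathbb F(Y)$ is equifibered if and only if it is equivalent to $\mathbb F(X)\to\mathbb F(Y)$ for some map of spaces $X\to Y$. In particular, a map of free monoids is equifibered if and only if it preserves connected points.*

*Proof.* Maps of this form are equifibered by (1). Conversely, let $M\to\mathbb F(Y)$ be equifibered. The map $(\mathrm{id},0)\colon M_0\to M_0\times M_0$ is a section both of the equivalence $+$ and of the first projection. So that projection is an equivalence, and its fiber $M_0$ is contractible.

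By induction, $\prod_s M_{y_s}\to M_{\sum_s y_s}$ is an equivalence for every finite family in $Y$. Put $X=Y\times_{\mathbb F(Y)}M$. By (1), these are the maps on fibers of $\mathbb F(X)\to M$ over $\mathbb F(Y)$. ∎

A map in $\Delta$ is *active* if it preserves both endpoints, and *inert* if it is the inclusion of an interval.

**Lemma 2.2.** *If $P$ is a pre-properad, then every $P_n$ is free and every active map induces an equifibered map.*

*Proof.* By the Segal condition, each inner face map $P_n\to P_{n-1}$ is a base change of $d_1\colon P_2\to P_1$, so it is equifibered. The map $s_0\colon P_1\to P_2$ is a section of $d_1$, hence equifibered by cancellation. So is its retract $s_0\colon P_0\to P_1$, where the inclusion is $(s_0,s_1)$ and the retraction is $(d_1,d_2)$.

Thus for every $n\geq0$ the unique active map $[1]\to[n]$ induces an equifibered map $P_n\to P_1$. The two claims follow from Lemma 2.1 and cancellation. ∎

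### 2.2 Free coproduct completions

For a space $X$ let $\mathrm{Fam}(X)=\mathrm{Fin}\times_{\mathcal S}\mathcal S_{/X}$. Its objects are finite families in $X$. A morphism $(x_s)_{s\in S}\to(y_t)_{t\in T}$ is a map $u\colon S\to T$ together with paths $x_s\simeq y_{u(s)}$.

This is the free completion of $X$ under finite coproducts [HTT, Proposition 5.3.6.2]. That is, if $\mathcal D$ has finite coproducts, then restriction is an equivalence
$$\mathrm{Fun}^{\sqcup}(\mathrm{Fam}(X),\mathcal D)\simeq\mathrm{Fun}(X,\mathcal D),\tag{2}$$
where the left side consists of the functors preserving finite coproducts.

Coproducts make the maximal subgroupoid $\mathcal D^\simeq$ a monoid, naturally in such functors [HA, §2.4.3]. The formula for free monoids shows that $\mathbb F(X)\to\mathrm{Fam}(X)^\simeq$ is an equivalence.

**Lemma 2.3.** *The functor $(-)^\simeq$ is an equivalence from the ∞-category with objects the $\mathrm{Fam}(X)$ and morphisms the functors preserving finite coproducts, to the full subcategory of $\mathrm{CMon}$ on the free monoids.*

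*Proof.* It is essentially surjective by the above. It is fully faithful because restriction to $X$ identifies both $\mathrm{Map}^\sqcup(\mathrm{Fam}(X),\mathcal D)$ and $\mathrm{Map}_{\mathrm{CMon}}(\mathbb F(X),\mathcal D^\simeq)$ with $\mathrm{Map}(X,\mathcal D^\simeq)$. ∎

**Lemma 2.4.** *A functor $\mathcal C\to\mathrm{Fam}(Y)$ is equivalent to $\mathrm{Fam}(X)\to\mathrm{Fam}(Y)$ for some $X\to Y$ if and only if it is a right fibration whose presheaf takes finite coproducts to products.*

*Proof.* The functor $\mathrm{Fam}(X)\to\mathrm{Fam}(Y)$ is a base change of the right fibration $\mathcal S_{/X}\to\mathcal S_{/Y}$, and its presheaf is $(y_s)\mapsto\prod_s X_{y_s}$. By (2) with $\mathcal D=\mathcal S^{\mathrm{op}}$, any presheaf taking finite coproducts to products is determined by its restriction to $Y$. That restriction classifies some map $X\to Y$. ∎

### 2.3 Extension from connected objects

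For a simplicial ∞-category $\mathcal C$, let $\int\mathcal C\to\Delta$ be the associated cartesian fibration. A morphism $y\to x$ over $\lambda\colon[m]\to[n]$ is a morphism $y\to\lambda^*x$ in $\mathcal C_m$.

**Construction 2.5.** Let $P$ be a levelwise free simplicial monoid. Lemma 2.3 gives a simplicial ∞-category $\mathcal P$ with $\mathcal P_n^\simeq=P_n$, whose simplicial operators preserve finite coproducts. Let $\mathbf L_c(P)\subset\int\mathcal P$ be the full subcategory of connected objects. We call a functor out of $\int\mathcal P$ *additive* if its restriction to each $\mathcal P_n$ preserves finite coproducts.

**Lemma 2.6.** *If $\mathcal D$ has finite coproducts, then restriction is an equivalence*
$$\mathrm{Fun}^{\mathrm{add}}\big({\textstyle\int}\mathcal P,\mathcal D\big)\xrightarrow{\ \simeq\ }\mathrm{Fun}(\mathbf L_c(P),\mathcal D).$$

*Proof.* Write $x\in\mathcal P_n$ as a coproduct $\coprod_s x_s$ of connected objects, and let $e\in\mathcal P_m$ be connected. Both $\lambda^*$ and $\mathrm{Map}_{\mathcal P_m}(e,-)$ preserve finite coproducts, so
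$$\mathrm{Map}_{\int\mathcal P}(e,x)\simeq\coprod_{\lambda\colon[m]\to[n]}\mathrm{Map}_{\mathcal P_m}(e,\lambda^*x)\simeq\coprod_s\mathrm{Map}_{\int\mathcal P}(e,x_s).$$
Hence $\mathbf L_c(P)_{/x}\simeq\coprod_s\mathbf L_c(P)_{/x_s}$, and each summand has a terminal object.

It follows that every $g\colon\mathbf L_c(P)\to\mathcal D$ has a pointwise left Kan extension, with value $\coprod_s g(x_s)$ at $x$. It also follows that a functor on $\int\mathcal P$ is left Kan extended from $\mathbf L_c(P)$ exactly when it is additive. Restriction is an equivalence on left Kan extensions [HTT, Proposition 4.3.2.15]. ∎

## 3 The terminal ∞-properad

In this section we prove Theorem D by applying Lemma 2.6 with $\mathcal D=\mathrm{Fin}$.

### 3.1 Cospans and level graphs

Let $\mathrm{Tw}[n]$ be the poset of nonempty intervals $[i,j]\subset[n]$, and let $Z_n\subset\mathrm{Tw}[n]$ be the zigzag of intervals with $j-i\le1$. The ordinary categories $\mathcal U_n=\mathrm{Fun}(\mathrm{Tw}[n],\mathrm{Fin})$ form a simplicial category, with $(\lambda^*A)_{ij}=A_{\lambda i,\lambda j}$.

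An object $A\in\mathcal U_n$ is a *level graph of height $n$* if
$$A_{ij}\sqcup_{A_{jj}}A_{jk}\xrightarrow{\ \cong\ }A_{ik}\qquad\text{for all } i\le j\le k .$$
Equivalently, $A$ is left Kan extended from $Z_n$. The groupoids $T_n$ of level graphs therefore form a Segal space $T$, which is a simplicial monoid under disjoint union. By definition, $T$ is the nerve of $\mathrm{Csp}$ [Bar17].

To see that $T$ is complete, let $A\to X\leftarrow B$ and $B\to Y\leftarrow A$ be inverse cospans. The legs of both composites are bijections, so all four displayed maps are injective. Hence $X\to X\sqcup_BY$ is injective, which forces $A\to X$ to be bijective. By symmetry, so is $B\to X$. Thus the invertible cospans are exactly the degenerate ones, and they form a groupoid equivalent to $T_0$.

**Observation 3.1.** Pushouts in $\mathrm{Fin}$ are stable under base change. So a level graph $A$ is the disjoint union of its fibers $A^a$ over the elements $a\in A_{0n}$, and these are again level graphs. We call them its *components*. Hence $T_n$ is free, and $A$ is connected exactly when $A_{0n}$ is a singleton. Since $d_1\colon T_2\to T_1$ preserves this condition, $T$ is a pre-properad.

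The simplicial category $\mathcal T$ of Construction 2.5 is the subcategory of $\mathcal U$ whose objects are level graphs and whose morphisms send each component isomorphically onto a component. Equivalently, its morphisms are the natural transformations with cartesian naturality squares. Indeed, this subcategory consists levelwise of finite families of connected level graphs, and its coproducts are the disjoint unions.

### 3.2 Maps into Csp

For $x\in\mathcal C_n$, let $x_{ij}\to x$ be a cartesian lift of the inclusion $[i,j]\hookrightarrow[n]$, with $x_{0n}=x$. Let $\mathrm{ev}\colon\int\mathcal U\to\mathrm{Fin}$ send $A\in\mathcal U_n$ to $A_{0n}$.

**Lemma 3.2.** *For any simplicial ∞-category $\mathcal C$, composition with $\mathrm{ev}$ identifies $\mathrm{Map}(\mathcal C,\mathcal U)$ with the space of functors $g\colon\int\mathcal C\to\mathrm{Fin}$ that invert the cartesian lifts of active maps. The map $\Phi_g$ corresponding to $g$ is given by $\Phi_g(x)_{ij}=g(x_{ij})$.*

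*Proof.* By straightening, a map $\mathcal C\to\mathcal U$ is a functor $\Phi\colon\int\mathcal C\to\int\mathcal U$ over $\Delta$ that preserves cartesian arrows. Since $\int\mathcal U$, $\mathrm{Fin}$ and $\Delta$ are ordinary categories, we may replace $\int\mathcal C$ by its homotopy category. This is a Grothendieck fibration with the same cartesian arrows, so the claim is one of ordinary category theory.

The functor $\mathrm{ev}$ inverts cartesian lifts of active maps, and hence so does $\mathrm{ev}\circ\Phi$.

Conversely, let $g$ be given. The objects $x_{ij}$ form a diagram on $\mathrm{Tw}[n]$, which defines $\Phi_g(x)$. A morphism $f\colon y\to x$ over $\lambda$ induces unique compatible morphisms
$$f_{ij}\colon y_{ij}\to x_{\lambda i,\lambda j}$$
over the active maps $[i,j]\to[\lambda i,\lambda j]$. Applying $g$ defines $\Phi_g(f)$, and uniqueness makes $\Phi_g$ a functor. If $f$ is cartesian, so are the $f_{ij}$. Then $g$ inverts them, so $\Phi_g(f)$ is cartesian.

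Both constructions are functorial in natural isomorphisms, and $\mathrm{ev}\circ\Phi_g=g$. Finally, applying $\Phi$ to the cartesian arrows $x_{ij}\to x$ gives bijections $\mathrm{ev}\,\Phi(x_{ij})\cong\Phi(x)_{ij}$, natural in $[i,j]$, $x$ and $\Phi$. Thus $\Phi_{\mathrm{ev}\circ\Phi}\cong\Phi$ naturally. ∎

**Theorem 3.3.** *The pre-properad $T$ is terminal in $\mathrm{pPrpd}$.*

*Proof.* Let $P$ be a pre-properad. It is levelwise free by Lemma 2.2.

*Uniqueness.* Each $\mathcal T_n\subset\mathcal U_n$ is a replete subcategory. By Lemmas 2.1 and 2.3, the space $\mathrm{Map}_{\mathrm{pPrpd}}(P,T)$ is therefore the union of the components of $\mathrm{Map}(\mathcal P,\mathcal U)$ consisting of those $\Phi$ such that

1. each $\Phi_n$ preserves finite coproducts, and
2. each $\Phi_n$ sends connected objects to connected level graphs.

Such a $\Phi$ does land in $\mathcal T$, because every morphism of $\mathcal P_n$ sends each connected summand by an equivalence to a connected summand.

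By Lemma 3.2, this identifies $\mathrm{Map}_{\mathrm{pPrpd}}(P,T)$ with a union of components of the space of additive functors $\int\mathcal P\to\mathrm{Fin}$ that send connected objects to singletons. By Lemma 2.6, the latter is the space of terminal objects of $\mathrm{Fun}(\mathbf L_c(P),\mathrm{Fin})$, which is contractible.

*Existence.* Let $\pi\colon\int\mathcal P\to\mathrm{Fin}$ be the unique such additive functor. It sends a family $x=(x_s)_{s\in S}$ to $S$. On a cartesian arrow $\lambda^*x\to x$, it sends every connected summand of $\lambda^*x_s$ to $s$.

If $\lambda$ is active, each $\lambda^*x_s$ is connected by Lemmas 2.1 and 2.2. Then $\pi(\lambda^*x)\to\pi(x)$ is a bijection, so Lemma 3.2 gives a map $\Phi_\pi\colon\mathcal P\to\mathcal U$. The formula $\Phi_\pi(x)_{ij}=\pi(x_{ij})$ shows that it satisfies condition 1. It also gives condition 2, once we know that $\Phi_\pi(x)$ is a level graph.

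To prove this, fix a finite set $K$. If $P_n=\mathbb F(X)$, the sum map $P_n^K\to P_n$ is $\mathbb F(X\times K)\to\mathbb F(X)$. By (1), its fiber over $x$ is the set $\mathrm{Hom}(\pi(x),K)$. In words, to write $x$ as a $K$-indexed sum is to label its connected summands by elements of $K$. Applying $\lambda^*$ to such a sum precomposes the labelling with $\pi(\lambda^*x)\to\pi(x)$.

For $i\le j\le k$, the Segal condition gives a pullback of monoids
$$P_{[i,k]}\simeq P_{[i,j]}\times_{P_{[j,j]}}P_{[j,k]},$$
and hence also a pullback of their $K$-th powers. Taking fibers of the sum maps at $x_{ik}$ and its restrictions, we obtain
$$\mathrm{Hom}(\pi(x_{ik}),K)\cong\mathrm{Hom}(\pi(x_{ij}),K)\times_{\mathrm{Hom}(\pi(x_{jj}),K)}\mathrm{Hom}(\pi(x_{jk}),K).$$
As $K$ is arbitrary, $\pi(x_{ik})$ is the required pushout. ∎

## 4 Presheaves on graphs

In this section we prove Theorem C by applying Lemma 2.6 with $\mathcal D=\mathcal S^{\mathrm{op}}$.

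### 4.1 Simplicial monoids equifibered over Csp

Put $\mathbf L_c=\mathbf L_c(T)$. Its objects are the connected level graphs. A morphism $B\to A$ consists of a map $\lambda$ in $\Delta$ and an isomorphism of $B$ onto a component of $\lambda^*A$. This is the category of connected level graphs of [CH22, §2.1].

By Lemma 2.6, a presheaf $X$ on $\mathbf L_c$ extends uniquely to a presheaf $\overline X$ on $\int\mathcal T$ that takes disjoint unions to products:
$$\overline X(A)\simeq\prod_{a\in A_{0n}}X(A^a).$$

Let $\mathrm{Eqf}_{/T}\subset\mathrm{Fun}(\Delta^{\mathrm{op}},\mathrm{CMon})_{/T}$ be the full subcategory of levelwise equifibered maps. Its morphisms are levelwise equifibered by cancellation.

**Proposition 4.1.** *There is an equivalence*
$$Q\colon\mathrm{Fun}(\mathbf L_c^{\mathrm{op}},\mathcal S)\xrightarrow{\ \simeq\ }\mathrm{Eqf}_{/T}.$$
*The fiber of $Q(X)_n\to T_n$ over $A$ is $\overline X(A)$, and the simplicial operators act on fibers by applying $\overline X$ to the cartesian arrows $\lambda^*A\to A$.*

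*Proof.* By Lemmas 2.1 and 2.3, an object of $\mathrm{Eqf}_{/T}$ amounts to a map of simplicial ∞-categories $\mathcal C\to\mathcal T$ such that

$(*)$ each $\mathcal C_n\to\mathcal T_n$ is obtained by applying $\mathrm{Fam}$ to a map of spaces,

and such that the simplicial operators of $\mathcal C$ preserve finite coproducts. Morphisms are maps over $\mathcal T$ that preserve finite coproducts levelwise.

Both conditions on coproducts are automatic, because the functors in $(*)$ are conservative and preserve finite coproducts. So $\mathrm{Eqf}_{/T}$ is the *full* subcategory of $\mathrm{Fun}(\Delta^{\mathrm{op}},\mathrm{Cat}_\infty)_{/\mathcal T}$ defined by $(*)$.

Next, straightening identifies levelwise right fibrations $p\colon\mathcal C\to\mathcal T$ with presheaves on $\int\mathcal T$. We recall why. A functor is a right fibration exactly when it induces equivalences on all slices. For $x\in\mathcal C_n$, the functor $(\int\mathcal C)_{/x}\to(\int\mathcal T)_{/px}$ is a map of cartesian fibrations over $\Delta_{/[n]}$, with fibers $(\mathcal C_m)_{/\lambda^*x}\to(\mathcal T_m)_{/\lambda^*px}$. Thus $\int p$ is a right fibration if and only if every $p_n$ is.

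Conversely, any right fibration over $\int\mathcal T$ is a cartesian fibration over $\Delta$, whose cartesian arrows are those with cartesian image [HTT, Proposition 2.4.1.3]. In particular, all functors between such fibrations over $\int\mathcal T$ preserve cartesian arrows.

By Lemma 2.4, condition $(*)$ now singles out the presheaves on $\int\mathcal T$ that take disjoint unions to products. By Lemma 2.6, these are equivalent to presheaves on $\mathbf L_c$. The description of the fibers follows by passing to maximal subgroupoids in each $\mathcal C_n\to\mathcal T_n$. ∎

### 4.2 The Segal and completeness conditions

**Definition 4.2.** Following [CH22], a morphism of $\mathbf L_c$ is *inert* if its image in $\Delta$ is, and an object is *elementary* if it has height at most $1$. Let $\mathrm{el}(A)$ be the category of inert maps from elementary objects to $A$. A presheaf $X$ on $\mathbf L_c$ is *Segal* if
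$$X(A)\to\lim_{E\in\mathrm{el}(A)^{\mathrm{op}}}X(E)$$
is an equivalence for all $A\in\mathbf L_c$.

Let $\ell\colon\Delta\to\mathbf L_c$ send $[n]$ to the linear graph, which is the constant diagram at a singleton. A Segal presheaf $X$ is *complete* if the Segal space $\ell^*X$ is complete.

**Lemma 4.3.** *A presheaf $X$ on $\mathbf L_c$ is Segal if and only if $Q(X)$ is a Segal space.*

*Proof.* Since $T$ is Segal, we can check the Segal condition for $Q(X)$ on fibers over $T_n$. It says that for every level graph $A$ of height $n$, the map
$$\overline X(A)\longrightarrow\lim_{I\in Z_n^{\mathrm{op}}}\overline X(A|_I)\tag{3}$$
is an equivalence. This map is the product of the corresponding maps for the components of $A$, so it suffices to consider connected $A$.

An object of $\mathrm{el}(A)$ is then an interval $I\in Z_n$ together with a component of $A|_I$. Hence $\mathrm{el}(A)\to Z_n$ is the left fibration classifying $I\mapsto A_I$. Right Kan extension along its opposite is computed by products over the fibers, so
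$$\lim_{E\in\mathrm{el}(A)^{\mathrm{op}}}X(E)\simeq\lim_{I\in Z_n^{\mathrm{op}}}\ \prod_{a\in A_I}X\big((A|_I)^a\big)\simeq\lim_{I\in Z_n^{\mathrm{op}}}\overline X(A|_I).$$
This identifies (3) with the map in Definition 4.2. ∎

**Lemma 4.4.** *A Segal presheaf $X$ on $\mathbf L_c$ is complete if and only if $Q(X)$ is complete.*

*Proof.* Let $J$ be the nerve of the free-standing isomorphism, regarded as a levelwise discrete simplicial space. A Segal space $W$ is complete if and only if $c_W\colon W_0\to\mathrm{Map}(J,W)$ is an equivalence [Rez01, §6].

The map $c_{Q(X)}$ lies over the equivalence $c_T$, so we can test it on fibers over each finite set $S\in T_0$. The constant diagrams at $S$ define a map $\Delta^0\to T$. By Proposition 4.1, the fiber of $Q(X)\to T$ over this map is $(\ell^*X)^S$. So the fiber of $c_{Q(X)}$ over $S$ is the $S$-th power of $c_{\ell^*X}$. These powers are all equivalences exactly when $c_{\ell^*X}$ is one. ∎

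### 4.3 Proof of the comparison

Forgetting levels defines a functor $\tau\colon\mathbf L_c\to\mathbf G$, and $\tau\ell$ is the inclusion of the linear graphs.

**Theorem 4.5** (Chu–Hackney [CH22, Theorem 5.1.4]). *Restriction along $\tau$ is an equivalence $\mathrm{Seg}(\mathbf G)\simeq\mathrm{Seg}(\mathbf L_c)$ between the ∞-categories of Segal presheaves of spaces.*

Rezk completion of Segal spaces preserves finite products [Rez01, §7]. It therefore sends Segal objects in $\mathrm{CMon}$ to symmetric monoidal ∞-categories. For $X\in\mathrm{Seg}(\mathbf G)$, we define $\mathrm{Env}(X)\in\mathrm{SM}$ as the completion of $Q(\tau^*X)$.

**Theorem 4.6.** *The functor $Q\tau^*$ is an equivalence $\mathrm{Seg}(\mathbf G)\simeq\mathrm{pPrpd}$, and $\mathrm{Env}$ restricts to an equivalence $\mathrm{CSeg}(\mathbf G)\simeq\mathrm{Prpd}_\infty$.*

*Proof.* A Segal object that is levelwise equifibered over $T$ is a pre-properad, by Lemma 2.1 and cancellation. Hence the Segal objects in $\mathrm{Eqf}_{/T}$ form the slice $\mathrm{pPrpd}_{/T}$. We obtain equivalences
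$$\mathrm{Seg}(\mathbf G)\xrightarrow{\ \tau^*\ }\mathrm{Seg}(\mathbf L_c)\xrightarrow{\ Q\ }\mathrm{pPrpd}_{/T}\longrightarrow\mathrm{pPrpd}.$$
The first is Theorem 4.5, the second comes from Proposition 4.1 and Lemma 4.3, and the third from Theorem 3.3.

By Lemma 4.4, the composite identifies complete objects on the two sides. For these, $Q(\tau^*X)$ is already the nerve of $\mathrm{Env}(X)$, and complete pre-properads are exactly the nerves of ∞-properads. ∎

**Remark 4.7.** The functor $\mathrm{Env}$ takes values in $\mathrm{Prpd}_\infty$ even on presheaves that are not complete. Let $P$ be a pre-properad with completion $\widehat P$. The map $P\to\widehat P$ is fully faithful and surjective on components in degree $0$. Hence so is its base change
$$P\times P\simeq P\times_T(T\times T)\longrightarrow\widehat P\times_T(T\times T).$$
The target is complete, so it is the completion $\widehat P\times\widehat P$ of the source [Rez01, Theorem 7.7]. Thus $\widehat P\to T$ is levelwise equifibered and $\widehat P$ is a pre-properad. Completions of morphisms are equifibered by cancellation.

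**Remark 4.8.** The functor $Q$ agrees with the envelope of [BS22, §4]. Regard both as taking values in functors $\Delta^{\mathrm{op}}\times\mathrm{Fin}_*\to\mathcal S$ over $T$. In both, the fiber over a tuple of level graphs is the product of the values of $X$ on their components, and the structure maps are restrictions along the same morphisms of $\mathbf L_c$. As functors of $X$, these fibers are corepresented by presheaves of *sets*. Such presheaves form an ordinary category, so by the Yoneda lemma no higher coherences need to be compared.
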